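\documentclass[journal,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{The Constant Term in the Redundancy of Channel Simulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Exact simulation of $n$ independent uses of a non-singular channel with mutual information $I$ costs $nI+(1/2+o(1))\ln n$ nats when the information density has finite variance.
The best known converse is the channel simulation divergence bound of Flamich, Sriramu and Wagner, and recent codes come within one nat of it.
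We improve this converse for every non-singular channel: at all large blocklengths, the optimal cost exceeds it by a positive constant.
For smooth channels we show that the excess tends to exactly $1-\gamma$ nats, where $\gamma$ is Euler's constant.
This class contains every channel with a continuous input and additive noise of finite Fisher information.
If the conditional information variance $V$ of a smooth channel is finite, its optimal cost is therefore $nI+\frac12\ln(2\pi enV)-\gamma+o(1)$, which matches a recent upper bound of Li.
Finally, we exhibit non-singular channels whose excess is arbitrarily small, so some hypothesis beyond non-singularity is needed.
\end{abstract}

\section{Introduction}
Channel simulation is a way to compress data by describing a noisy version of it.
Alice observes $X\sim P_X$ and shares with Bob a random variable $Z$ independent of $X$.
She sends a message from which Bob produces an output $Y$ whose conditional law is exactly a prescribed $P_{Y\mid X}$.
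With ideal entropy coding, the message costs $\Ent[Y\mid Z]$.

How small can this cost be for $n$ independent copies of $(X,Y)$?
Call its infimum $H_n$, and let $I$ be the mutual information of one copy.
The Poisson functional representation of Li and El Gamal \cite{LEG} gives $H_n\le nI+\ln n+O(1)$, and Sriramu and Wagner \cite{SW} reduced the coefficient of $\ln n$ to $1/2$ for non-singular channels.
Flamich, Sriramu and Wagner \cite{FSW}, building on \cite{LEG} and on Goc and Flamich \cite{GF}, proved the converse $H_n\ge F_n$, where $F_n$ is an averaged channel simulation divergence, now called the functional information.
They also showed that the coefficient $1/2$ is optimal, and conjectured that their bound is achievable.

Later work has tightened the upper bound.
Hill, Alajaji, Linder and Flamich \cite{HALF} proved $H_n\le F_n+1$ for bounded likelihood ratios, and this restriction is removed in \cite{FHAL} and by Li \cite{Li}.
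Li also obtained
\begin{equation}\label{eq:li-intro}
H_n\le nI+\tfrac12\ln\bigl(2\pi e(nV+\pi^2/6)\bigr)-\gamma,
\end{equation}
where $V$ is the mean conditional variance of the information density given $Y$ and $\gamma$ is Euler's constant.
In the one-shot setting, the converse need not be an equality.
Its equality cases on finite alphabets are characterized in \cite{FHAL}, and \cite[Theorem 10]{Li} uses specially built channels to find the worst-case constant in bounds that depend on the mutual information alone.
For the powers of a given channel, however, we know of no general converse beyond $F_n$.
In particular, the constant term of $H_n$ has remained open even for the Gaussian channel.

We prove the following results.
\begin{enumerate}
\item For \emph{every} non-singular channel with $I<\infty$, we have $\liminf_n(H_n-F_n)>0$ (Theorem~\ref{thm:strict}). Thus the bound of \cite{FSW} is not attained, even up to $o(1)$, by any such channel.
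\item For every \emph{smooth} channel (Definition~\ref{def:smooth}) with $I<\infty$, we have $H_n-F_n\to1-\gamma$, about $0.61$ bits. If also $V<\infty$, then
\begin{equation}\label{eq:main}
H_n=nI+\tfrac12\ln(2\pi enV)-\gamma+o(1).
\end{equation}
This is our main result (Theorem~\ref{thm:main}). It shows that \eqref{eq:li-intro} is sharp for these channels, and that no scheme beats the Poisson functional representation by more than $o(1)$ nats on the whole block.
\item For suitable Z-channels, $\sup_n(H_n-F_n)$ is arbitrarily small (Theorem~\ref{thm:z}). Hence the first result admits no universal constant, and the second does not extend to all non-singular channels.
\end{enumerate}

Our converses show that information balls must overlap, and that for smooth channels they cover no more than independently placed balls would.
Partial coverings of this kind go back to Erd\H{o}s, Few and Rogers \cite{EFR}.
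The idea of proving random placement optimal by a Gaussian correlation inequality is due to Hoehner and Kur \cite{HK}.
They apply \v{S}id\'ak's inequality \cite{Sidak} to $e^{o(\sqrt d)}$ congruent caps in antipodal pairs on a sphere in $\R^d$.
Our balls are exponentially many, have unequal sizes and have no symmetry.
We handle them by restricting the scheme to a small random cube and applying a one-sided form of \v{S}id\'ak's inequality.

\section{Preliminaries}\label{sec:prelim}
\textit{Notation.}
Information is measured in nats unless stated otherwise.
We write $\Ent[\cdot]$, $h[\cdot]$ and $I[\cdot\,;\cdot]$ for entropy, differential entropy and mutual information.
The standard normal density and distribution function are $\phi$ and $\Phi$, and $\bar\Phi=1-\Phi$.
The variable $U$ is uniform on $(0,1)$ and $\Theta$ is exponential with mean one.
Both are independent of everything else, and $\E\ln U=-1$, $\E\ln\Theta=-\gamma$.

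\textit{Problem Setup.}
A channel is a joint law $P_{XY}$ on Polish spaces, and we always assume $I=I[X;Y]<\infty$.
Fix a finite version $r$ of $dP_{XY}/d(P_X\times P_Y)$ with $\int r(x,y)\,dP_X(x)=1$ for all $y$.
Put $\imath=\ln r\in[-\infty,\infty)$.
On blocks, $r$ is the product and $\imath$ the sum over coordinates, and $S_n=\imath(X^n,Y^n)$.

Let $X,\tilde X$ be conditionally i.i.d.\ given $Y$, and set
\[
D=\imath(X,Y)-\imath(\tilde X,Y),\qquad V=\tfrac12\E D^2=\E\Var[\imath(X,Y)\mid Y].
\]
The channel is \emph{singular} if $D=0$ almost surely, which agrees with \cite{SW,FSW}.
It is \emph{lattice} if $D\in d\mathbb Z$ almost surely for some $d>0$.

A \emph{scheme} of blocklength $n$ consists of a variable $Z$ independent of $X^n$ and a measurable $g$ such that $Y^n=g(X^n,Z)$ satisfies $(X^n,Y^n)\sim P_{XY}^{\times n}$.
We consider only schemes with $\Ent[Y^n\mid Z]<\infty$, and $H_n$ is the infimum of this entropy.
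With the width function $w_y(t)=P_X^{\times n}\{x:r(x,y)\ge t\}$, the lower bound of \cite{FSW} is
\[
F_n=\E\int_0^\infty-w_{Y^n}(t)\ln w_{Y^n}(t)\,dt .
\]

\textit{Known Results.}
The quantity $F_n$ is finite by \cite[Lemma IV.1]{GF}.
Given $Y^n=y$, the variable $e^{S_n}U$ has density $w_y$. So, as in \cite{FSW,Li},
\begin{equation}\label{eq:F}
F_n=nI+h[S_n+\ln U\mid Y^n]-1 .
\end{equation}
Li \cite[Theorem 8]{Li} proved that the Poisson functional representation has $\Ent[Y^n\mid Z]\le h[e^{S_n}\Theta\mid Y^n]$. Hence
\begin{equation}\label{eq:li}
H_n\le nI+h[S_n+\ln\Theta\mid Y^n]-\gamma .
\end{equation}

\textit{Smooth Channels.}
A \emph{perturbation} is an exchangeable pair $(X,X')$ with marginals $P_X$.
Draw $Y$ from $P_{Y\mid X}$, conditionally independently of $X'$, and set
\[
\Delta=\imath(X,Y)-\imath(X',Y)\in(-\infty,\infty].
\]
The triple $(X,X',Y)$ has density $r(x,y)$ with respect to $P_{XX'}\times P_Y$.
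Exchanging $x$ and $x'$ shows that any truncation $\bar\Delta=\Delta\Ind[|\Delta|\le a]$ satisfies $\E\bar\Delta=-\E[\bar\Delta e^{-\bar\Delta}]$. Therefore
\begin{equation}\label{eq:drift}
\E\bar\Delta=\tfrac12\E\bigl[\bar\Delta(1-e^{-\bar\Delta})\bigr].
\end{equation}

\begin{definition}[Smooth channel]\label{def:smooth}
For $0<\delta\le1$, a channel is \emph{$\delta$-smooth} if some perturbation satisfies
\[
\Prob[|\Delta|>\delta]<\delta\,\E\bigl[\Delta^2\Ind[|\Delta|\le\delta]\bigr].
\]
It is \emph{smooth} if it is $\delta$-smooth for arbitrarily small $\delta$.
\end{definition}

This is a Lindeberg condition on the effect of a small change of input.
We may take $X'=X$ most of the time, so regularity near a single point is enough.

\begin{proposition}\label{prop:smooth}
Suppose that $P_{Y\mid X=x}=Q_{\theta(x)}$, where $\theta$ is measurable with values in $\R^d$, and let $\theta_0$ be a non-isolated point of the support of $\theta(X)$.
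Suppose that for all $\theta$ in an open ball around $\theta_0$, the law $Q_\theta$ has a density $q_\theta$ with respect to a fixed $\sigma$-finite measure $\nu$.
If $\theta\mapsto\sqrt{q_\theta}\in L^2(\nu)$ is continuously differentiable on this ball, with injective derivative at $\theta_0$, then the channel is smooth.
\end{proposition}

The proof is in Appendix~\ref{app:smooth}.
The proposition covers additive noise in $\R^d$ with finite Fisher information, such as Gaussian, Laplace or logistic noise, under any input whose support has an accumulation point.
It also covers Gaussian channels with input-dependent mean and covariance, and finite output alphabets, provided that the parameters accumulate at an interior point of the parameter space.
Channels with finitely many inputs are not smooth, but they can be $\delta$-smooth for a small $\delta$.
For example, the binary symmetric channel with uniform input and crossover probability $p<1/2$ is $\delta$-smooth for $\delta=\ln\frac{1-p}{p}$, if this is at most one.

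\section{A One-Shot Identity}
We first express the loss in the bound of \cite{FSW} as a covering defect.
We take $n=1$ in this section, and later apply the result to $(X^n,Y^n)$.

Fix a scheme. Given $Z$, the law of $Y$ is almost surely purely atomic.
Enumerate its atoms measurably as $y_j=y_j(Z)$, with masses $\pi_j=\pi_j(Z)>0$, and define $J$ by $Y=y_J$.

\begin{definition}[Information balls, relative rank]
Let $\xi$ be uniform on $(0,1)$ and independent of $(X,Z)$. Set
\[
\rho(x,y)=P_X\{x':r(x',y)>r(x,y)\}+\xi\,P_X\{x':r(x',y)=r(x,y)\}.
\]
For $\lambda>0$, the \emph{information balls} are $B_j(\lambda)=\{x:\rho(x,y_j)\le\lambda\pi_j\}$, and $N_\lambda$ is the number of them that contain $X$.
The \emph{relative rank} is $T=\rho(X,Y)/\pi_J$.
\end{definition}

Thus $T\le\lambda$ if and only if $X\in B_J(\lambda)$.
For fixed $\xi$ and $y$, the rank $\rho(x,y)$ is a non-increasing function of $r(x,y)$, so
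\begin{equation}\label{eq:mono}
x\in B_j(\lambda)\ \text{ and }\ \imath(x',y_j)\ge\imath(x,y_j)\quad\Longrightarrow\quad x'\in B_j(\lambda).
\end{equation}

\begin{theorem}\label{thm:identity}
Every scheme satisfies $\Prob[T\le\lambda]\le\E N_\lambda\le\lambda$ for all $\lambda>0$, and
\begin{equation}\label{eq:identity}
\Ent[Y\mid Z]=F_1+\int_0^\infty\bigl(\min\{\lambda,1\}-\Prob[T\le\lambda]\bigr)\frac{d\lambda}{\lambda}.
\end{equation}
\end{theorem}

The integrand is non-negative, so this contains the one-shot theorem of \cite{FSW}.
The identity keeps track of the slack in the rearrangement arguments of \cite{LEG,FSW,FHAL}.

\begin{proof}
For fixed $y$ and $X\sim P_X$, the randomized rank $\rho(X,y)$ is uniform on $(0,1)$.
Since $(X,\xi)$ is independent of $Z$, we get $\E[N_\lambda\mid Z]\le\sum_j\lambda\pi_j=\lambda$.
Also, $T\le\lambda$ implies $N_\lambda\ge1$.

The event $\{r(X,y)\ge t\}$ is contained in $\{\rho(X,y)\le w_y(t)\}$, and both have probability $w_y(t)$.
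Writing $r=\int_0^\infty\Ind[r\ge t]\,dt$, we obtain
\[
\E[-r(X,y)\ln\rho(X,y)]=\int_0^\infty\!\int_0^{w_y(t)}(-\ln p)\,dp\,dt=1-\int_0^\infty w_y(t)\ln w_y(t)\,dt .
\]
Integration against $P_Y$ gives $\E[-\ln\rho(X,Y)]=1+F_1$.
Hence $\Ent[Y\mid Z]=\E[-\ln\pi_J]=F_1+\E\ln T-\E\ln U$.
Expressing this difference of means through distribution functions gives \eqref{eq:identity}.
\end{proof}

\section{A Stronger Converse for Every Non-Singular Channel}
\begin{theorem}\label{thm:strict}
For every non-singular channel there are $c>0$ and $m$ such that $H_n\ge F_n+c$ for all $n\ge m$.
\end{theorem}

\subsection{Reduction to a Cube}\label{sec:cube}
Both of our converses use the following construction.
Fix a perturbation, integers $m\le n$ and a scheme of blocklength $n$.
For $i\le m$, draw $X_i'$ from $P_{X'\mid X}(\cdot\mid X_i)$ using fresh randomness.
Let $\Sigma$ be an independent uniform element of $\{\pm1\}^m$, and relabel each pair by $X_i^{\Sigma_i}=X_i$ and $X_i^{-\Sigma_i}=X_i'$.
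Let $\mathcal F$ be generated by $Z$, $\xi$, the pairs $(X_i^+,X_i^-)_{i\le m}$ and $(X_i)_{i>m}$.
For $\sigma\in\{\pm1\}^m$ put
\[
x(\sigma)=(X_1^{\sigma_1},\dots,X_m^{\sigma_m},X_{m+1},\dots,X_n),\qquad \ell_j(\sigma)=\imath(x(\sigma),y_j).
\]
We use two facts.
\begin{itemize}
\item By exchangeability, $\Sigma$ is uniform given $\mathcal F$. The balls $B_j(\lambda)$ and the maps $x$ and $\ell_j$ are $\mathcal F$-measurable, and $X^n=x(\Sigma)$.
\item Since the scheme is exact, the variables $\Delta_i=\imath(X_i,Y_i)-\imath(X_i',Y_i)$, $i\le m$, are i.i.d.\ copies of $\Delta$, whatever the scheme. Also, $\ell_J(\Sigma)=S_n$ is almost surely finite.
\end{itemize}

\subsection{Proof of Theorem~\ref{thm:strict}}
The argument is a local count in the spirit of the Elias bound for codes.
Take $X'$ independent of $X$.
Non-singularity gives $\Prob[D<0]>0$, and $P_{X\mid Y}\ll P_X$, so $\Prob[\Delta<0]>0$.
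Choose $a\ge1$ with $p=\Prob[-a\le\Delta\le-1/a]>0$, and let $\bar\Delta=\Delta\Ind[|\Delta|\le a]$.
By \eqref{eq:drift}, $\mu=\E\bar\Delta>0$.

Put $M=\lceil4/p\rceil$.
By the law of large numbers, we can choose $k$ with $\alpha:=e^{-k\mu^2/(8a^2)}\le1/(4M)$, and then $l\ge ka^2M^2$, so that with $m=k+l$ the event
\[
\mathcal E=\Bigl\{\sum_{i\le k}\bar\Delta_i\ge k\mu/2,\quad\#\{k<i\le m:\Delta_i\le-1/a\}\ge pl/2\Bigr\}
\]
has probability at least $3/4$.
These choices depend only on the channel. Fix a scheme of blocklength $n\ge m$.

\paragraph{Enlarging the balls}
Condition on $\mathcal F$.
When $\ell_j(\sigma)$ is finite, let $d_{ji}(\sigma)$ be the amount by which $\ell_j$ decreases if $\sigma_i$ is flipped, and set
\[
L_j(\sigma)=\{k<i\le m:d_{ji}(\sigma)\le-1/a\}.
\]
Let $K_j$ be the set of $i\le k$ for which $\imath(X_i^+,y_{ji})$ and $\imath(X_i^-,y_{ji})$ are finite and differ by at most $a$.
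Let $C_j$ be the set of $\sigma$ such that
\[
x(\sigma)\in B_j(1),\qquad\ell_j(\sigma)>-\infty,\qquad\sum_{i\in K_j}d_{ji}(\sigma)\ge k\mu/2,\qquad|L_j(\sigma)|\ge pl/2 .
\]
On $\mathcal E\cap\{T\le1\}$ we have $\Sigma\in C_J$.

Let $\hat C_j$ consist of the points that agree outside $K_j$ with some point of $C_j$.
It is a disjoint union of subcubes with free coordinates $K_j$.
On each subcube, $\sum_{i\in K_j}d_{ji}$ is a sum of at most $k$ independent signs with coefficients in $[-a,a]$.
Hoeffding's inequality gives $|C_j|\le\alpha|\hat C_j|$.

\paragraph{Finding an overlap}
Let $\mathcal O\in\mathcal F$ be the event that some $x(\sigma)$ lies in $B_j(1)$ for two different indices $j$.
We claim that $\mathcal O$ occurs whenever some $\sigma$ lies in $M$ of the sets $\hat C_j$.

Indeed, the $M$ sets $L_j(\sigma)$ then have total size at least $2l$ inside a set of size $l$.
By Bonferroni's inequality, two of them, with indices $j\ne j'$, share at least $l/M^2$ elements.
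Flipping these coordinates raises both $\ell_j$ and $\ell_{j'}$ by at least $l/(aM^2)\ge ka$.
But $\ell_j(\sigma)$ is within $ka$ of the value of $\ell_j$ at a point of $C_j$, and likewise for $j'$.
By \eqref{eq:mono}, the new point is mapped into $B_j(1)\cap B_{j'}(1)$. This proves the claim.

\paragraph{Conclusion}
Outside $\mathcal O$, the claim gives
$\Prob[\mathcal E,\,T\le1\mid\mathcal F]\le2^{-m}\sum_j|C_j|\le\alpha M\le1/4$.
Thus $\Prob[T\le1]\le1/2+\Prob[\mathcal O]$.
On the other hand,
\[
\Prob[T\le1]\le\Prob[N_1\ge1]\le\E N_1-\Prob[N_1\ge2]\le1-2^{-m}\Prob[\mathcal O].
\]
Use the first bound if $\Prob[\mathcal O]\le1/4$ and the second otherwise.
In both cases $\Prob[T\le1]\le1-b$, where $b=2^{-m-2}$.
The range $1-b\le\lambda\le1$ therefore contributes at least $b^2/2$ to \eqref{eq:identity}. \hfill$\square$

\section{The Exact Constant for Smooth Channels}
\begin{theorem}[Constant term of the redundancy]\label{thm:main}
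\leavevmode
\begin{enumerate}
\item[(a)] For every $\varepsilon>0$ there is $\delta_0>0$, depending only on $\varepsilon$, with the following property. Every channel that is $\delta$-smooth for some $\delta\le\delta_0$ satisfies $H_n\ge F_n+1-\gamma-\varepsilon$ for all large $n$.
\item[(b)] Every non-lattice channel satisfies $H_n\le F_n+1-\gamma+o(1)$.
\item[(c)] Every smooth channel satisfies $H_n=F_n+1-\gamma+o(1)$. If moreover $V<\infty$, then
\[
H_n=nI+\tfrac12\ln(2\pi enV)-\gamma+o(1).
\]
\end{enumerate}
\end{theorem}

For example, take $X\sim\mathcal N(0,P)$ and add standard Gaussian noise.
Part (c) applies with $I=\frac12\ln(1+P)$ and $V=\frac{P(P+2)}{2(1+P)^2}$.

\subsection{Covering by Small Half-Spaces}
\v{S}id\'ak's inequality \cite{Sidak} bounds the Gaussian measure of an intersection of symmetric slabs from below by the product of their measures.
It fails for half-spaces, but a small shift of the thresholds repairs it.
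For \emph{equal} thresholds, the sharp one-sided bound is due to Mulgund \cite{Mul1,Mul2}, and exponential tilting of one-sided events appears in \cite{Mul1}.
We need unequal thresholds.
Our proof removes one half-space at a time, using a comparison with a log-affine function of the kind found in Szarek and Werner \cite{SzW}.

\begin{lemma}\label{lem:gauss}
Let $G$ be a standard Gaussian vector, let $u_1,\dots,u_M$ be unit vectors and let $s_1,\dots,s_M\ge0$.
With $\beta(s)=\phi(s)/\Phi(s)$,
\[
\Prob\bigl[\ip{u_j}{G}\le s_j+\beta(s_j)\text{ for all }j\bigr]\ge\prod_{j=1}^M\Phi(s_j).
\]
\end{lemma}
\begin{proof}
We use induction on $M$, the case $M=0$ being trivial.
Let $K$ be the intersection of the $M$ half-spaces.
It contains a neighbourhood of the origin. Put $b=\E[G\,\Ind[G\in K]]$.

Some $j$ satisfies $\ip{b}{u_j}\le0$.
Otherwise $b\ne0$, and every line $\{x+tb:t\in\R\}$ meets $K$ in a half-line of the form $t\le t(x)$.
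Conditioning on the component of $G$ orthogonal to $b$ would then give $|b|^2=\E[\ip bG\Ind[G\in K]]<0$.

Fix such a $j$, and write $s=s_j$, $\beta=\beta(s)$ and $t_*=s+\beta$.
Let $K'$ be the intersection of the other half-spaces.
Marginals of log-concave functions are log-concave \cite{Prekopa}, so
$f(t)=\Prob[G\in K'\mid\ip{u_j}G=t]$ is log-concave.
Set
\[
f_0(t)=Ae^{\beta t-\beta^2/2},\qquad A=\Prob[G\in K]/\Phi(s)>0 .
\]
Then $f_0(t)\phi(t)=A\phi(t-\beta)$, and $\int_{-\infty}^{t_*}t\phi(t-\beta)\,dt=\beta\Phi(s)-\phi(s)=0$. Hence
\begin{equation}\label{eq:moments}
\int_{-\infty}^{t_*}(f-f_0)\phi\,dt=0,\qquad\int_{-\infty}^{t_*}t\,(f-f_0)\phi\,dt=\ip b{u_j}\le0 .
\end{equation}

We claim that $f\le f_0$ on $(t_*,\infty)$.
The set $\{f>f_0\}$ is an interval, because $f/f_0$ is log-concave.
Suppose that it contains a point beyond $t_*$.
Then, for some $t_0\in[-\infty,t_*]$, we have $f\le f_0$ on $(-\infty,t_0)$ and $f>f_0$ on $(t_0,t_*)$.
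\begin{itemize}
\item If $t_0=-\infty$, the first relation in \eqref{eq:moments} fails.
\item If $-\infty<t_0<t_*$, then $\int_{-\infty}^{t_*}(t-t_0)(f-f_0)\phi\,dt>0$, contrary to \eqref{eq:moments}.
\item If $t_0=t_*$, then \eqref{eq:moments} forces $f=f_0$ almost everywhere on $(-\infty,t_*)$. Log-concavity of $f/f_0$ then gives $f\le f_0$ beyond $t_*$, again a contradiction.
\end{itemize}
This proves the claim.
It follows that $\Prob[G\in K']=\int f\phi\le\int f_0\phi=A$.
Thus $\Prob[G\in K]\ge\Phi(s_j)\Prob[G\in K']$, and the induction hypothesis applies to $K'$.
\end{proof}

\begin{lemma}\label{lem:cube}
For every $\eta\in(0,1)$ there is $\tau_0$ such that, for every $\tau_1\ge\tau_0$, some $\kappa>0$ has the following property.
Let $\Sigma$ be uniform on $\{\pm1\}^m$, for any $m$.
Take countably many unit vectors $u_j\in\R^m$ with $\|u_j\|_\infty\le\kappa$, and thresholds $t_j\in[\tau_0,\tau_1]$. Then
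\[
\Prob\bigl[\ip{u_j}\Sigma\ge t_j\text{ for some }j\bigr]\le1-e^{-\Lambda}+\eta,\qquad\text{where }\Lambda=\sum_j\Prob[\ip{u_j}\Sigma\ge t_j].
\]
\end{lemma}
\begin{proof}
Every $t\ge1$ can be written as $s+\beta(s)$ with $s\ge t-1$.
Since $s\beta(s)\to0$ and $\bar\Phi(s)\sim\phi(s)/s$, we have $-\ln\Phi(s)\sim\bar\Phi(t)$ as $t\to\infty$.
Choose $\tau_0\ge1$ so that $-\ln\Phi(s)\le(1+\eta)\bar\Phi(t)$ whenever $t\ge\tau_0$.
For finitely many unit vectors and thresholds $t_j\ge\tau_0$, put $\Lambda_G=\sum_j\bar\Phi(t_j)$. Lemma~\ref{lem:gauss} gives
\begin{equation}\label{eq:gausscover}
\Prob\bigl[\ip{u_j}G\ge t_j\text{ for some }j\bigr]\le1-e^{-(1+\eta)\Lambda_G}\le1-e^{-\Lambda_G}+\eta/e .
\end{equation}

Fix $\tau_1$, and suppose that there are counterexamples along a sequence $\kappa\to0$.
Each has $\Lambda<\ln(1/\eta)$.
By the Berry--Esseen theorem, every term of $\Lambda$ is at least $\bar\Phi(\tau_1)/2$ once $\kappa$ is small.
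So the number of half-spaces stays bounded.
Pass to a subsequence along which this number is constant and both the thresholds and the Gram matrices converge.

By Lindeberg's theorem, $(\ip{u_j}\Sigma)_j$ converges in law to a centred Gaussian vector with the limiting Gram matrix.
Its marginals are standard normal and so have no atoms.
Therefore $\Lambda$ and the probability of the union converge to their Gaussian counterparts, and the limit contradicts \eqref{eq:gausscover}.
\end{proof}

\subsection{Proof of the Converse}
The next proposition says that, up to a small error, the relative rank stochastically dominates an exponential variable.

\begin{proposition}\label{prop:cover}
For every $\eta\in(0,1)$ there is $\delta_0>0$ with the following property.
If a channel is $\delta$-smooth for some $\delta\le\delta_0$, then there is $m$ such that every scheme of blocklength $n\ge m$ satisfies
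\[
\Prob[T\le\lambda]\le1-e^{-\lambda}+2\eta\qquad\text{for all }\lambda>0 .
\]
\end{proposition}
\begin{proof}
Take $\tau_0$ from Lemma~\ref{lem:cube}, and choose $k\ge\max\{64\tau_0^2,\,804/\eta\}$.
Let $\tau_1=2\sqrt{k+1}$, take the corresponding $\kappa$, and set $\delta_0=\min\{\kappa/2,\ \eta/(2k+2)\}$.

Use the perturbation from Definition~\ref{def:smooth}.
Let $\bar\Delta=\Delta\Ind[|\Delta|\le\delta]$ and $v=\E\bar\Delta^2\in(0,1]$.
Since $0.6\le(1-e^{-t})/t\le1.8$ for $|t|\le1$, equation \eqref{eq:drift} gives $0.3v\le\E\bar\Delta\le0.9v$.
Set $m=\lceil k/v\rceil$ and $w=mv\in[k,k+1]$.
Apply the construction of Section~\ref{sec:cube}, and let
\[
\mathcal E=\Bigl\{\max_{i\le m}|\Delta_i|\le\delta,\quad\frac w4\le\sum_{i\le m}\Delta_i\le w,\quad\frac w4\le\sum_{i\le m}\Delta_i^2\le4w\Bigr\}.
\]
Both $\sum_i\bar\Delta_i$ and $\sum_i\bar\Delta_i^2$ have variance at most $w$.
A union bound and Chebyshev's inequality give
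\begin{equation}\label{eq:good}
\Prob[\mathcal E^c]\le\delta w+400/w+2/w\le\eta .
\end{equation}

Condition on $\mathcal F$.
If $\ell_j$ is finite and non-constant on the cube, then $\ell_j(\sigma)=c_j+\frac12\ip{a_j}\sigma$, where
\[
a_{ji}=\imath(X_i^+,y_{ji})-\imath(X_i^-,y_{ji}).
\]
In this case put $u_j=a_j/|a_j|$.
Call $j$ \emph{admissible} if, in addition, $\|u_j\|_\infty\le\kappa$ and some $\sigma$ satisfies both $x(\sigma)\in B_j(\lambda)$ and $\ip{u_j}\sigma\in[\tau_0,\tau_1]$.
For admissible $j$, let $t_j$ be the least value of $\ip{u_j}\sigma$ among such $\sigma$, and let $C_j=\{\sigma:\ip{u_j}\sigma\ge t_j\}$.
By \eqref{eq:mono}, $x(C_j)\subseteq B_j(\lambda)$. Consequently
\[
\Lambda:=\sum_{j\text{ admissible}}2^{-m}|C_j|\le\E[N_\lambda\mid\mathcal F],
\]
and so $\E\Lambda\le\lambda$.

On $\mathcal E$ we have $\Sigma_ia_{Ji}=\Delta_i$ for all $i\le m$.
Hence $\|u_J\|_\infty\le2\delta/\sqrt w\le\kappa$ and
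\[
\ip{u_J}\Sigma=\frac{\sum_i\Delta_i}{(\sum_i\Delta_i^2)^{1/2}}\in\bigl[\sqrt w/8,\ 2\sqrt w\bigr]\subseteq[\tau_0,\tau_1].
\]
On $\mathcal E\cap\{T\le\lambda\}$, the index $J$ is therefore admissible and $\Sigma\in C_J$.
Lemma~\ref{lem:cube}, applied given $\mathcal F$, and Jensen's inequality yield
\[
\Prob[\mathcal E,\,T\le\lambda]\le\E[1-e^{-\Lambda}]+\eta\le1-e^{-\lambda}+\eta .
\]
Adding \eqref{eq:good} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
By Theorem~\ref{thm:identity} and Proposition~\ref{prop:cover}, for all $n\ge m$,
\[
H_n-F_n\ge\int_0^\infty\bigl(\min\{\lambda,1\}-1+e^{-\lambda}-2\eta\bigr)_+\frac{d\lambda}\lambda .
\]
As $\eta\downarrow0$, the right-hand side increases to
\[
\int_0^\infty\bigl(\Prob[U\le\lambda]-\Prob[\Theta\le\lambda]\bigr)\frac{d\lambda}\lambda=\E\ln\Theta-\E\ln U=1-\gamma .
\]
It remains to choose $\eta$ small in terms of $\varepsilon$.
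\end{proof}

\subsection{The Matching Upper Bound}
Achievability comes from \eqref{eq:li}, which we only need to compare with \eqref{eq:F}.
The following lemmas are proved in Appendix~\ref{app:entropy}.
The second is a conditional entropic central limit theorem; see \cite{YYYW} for general results of that type.

\begin{lemma}\label{lem:smoothing}
Let $W$ be an integrable real random variable, independent of everything else, and let
\[
e_n(W)=h[S_n+\ln U+W\mid Y^n]-h[S_n+\ln U\mid Y^n].
\]
The sequence $e_n(W)$ is non-negative and bounded. If the channel is non-lattice, it tends to zero.
\end{lemma}

\begin{lemma}\label{lem:clt}
If $0<V<\infty$, there is an integrable independent $W$, not depending on $n$, such that
\[
h[S_n+\ln U+W\mid Y^n]=\tfrac12\ln(2\pi enV)+o(1).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) and (c)]
Let $\Gamma$ be independent with density $te^{-t}$ on $(0,\infty)$.
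Then $U\Gamma$ has the law of $\Theta$, a factorization also used in \cite[Proposition 2]{Li}.
Subtracting \eqref{eq:F} from \eqref{eq:li} gives $H_n-F_n\le1-\gamma+e_n(\ln\Gamma)$.
Lemma~\ref{lem:smoothing} now proves (b).

A smooth channel is non-lattice.
Indeed, suppose that $D\in d\mathbb Z$ almost surely.
For $P_Y$-almost every $y$, the finite values of $\imath(\cdot,y)$ then lie in a single coset of $d\mathbb Z$, outside a $P_X$-null set.
Every perturbation therefore has $\Delta\in d\mathbb Z\cup\{\infty\}$ almost surely, which rules out $\delta$-smoothness for $\delta<d$.
So (a) and (b) give the first assertion of (c), and they apply with $V>0$.

Finally, if $0<V<\infty$, then \eqref{eq:F} and Lemma~\ref{lem:clt} give
\begin{equation}\label{eq:Fexp}
F_n=nI+\tfrac12\ln(2\pi enV)-1-e_n(W)+o(1).
\end{equation}
For a smooth channel $e_n(W)\to0$, and the second assertion follows.
\end{proof}

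Equation \eqref{eq:Fexp} does not require smoothness.
With \eqref{eq:li-intro}, it gives $H_n=nI+\frac12\ln n+O(1)$ whenever $0<V<\infty$.
If the channel is also non-lattice, then by Theorem~\ref{thm:strict} all limit points of $H_n-nI-\frac12\ln(2\pi enV)$ lie in $(-1,-\gamma]$.

The result of \cite{FSW} is also stated for $R_n$, the least expected length in bits per symbol of a prefix-free simulation code.
Integer codeword lengths leave only a small uncertainty.

\begin{corollary}\label{cor:prefix}
For a smooth channel with $V<\infty$, all limit points of
\[
nR_n-\frac1{\ln2}\Bigl(nI+\tfrac12\ln(2\pi enV)-\gamma\Bigr)
\]
lie in $[0,\,0.087]$.
\end{corollary}
\begin{proof}
See Appendix~\ref{app:entropy}.
\end{proof}

\section{Non-Singular Channels with a Small Gap}
For a prime power $q$, consider the following Z-channel.
The input $X$ is any non-degenerate Bernoulli variable.
If $X=1$ then $Y=1$, and if $X=0$ then $Y$ is Bernoulli$(1/q)$.
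Given $Y=1$, the information density takes two different values, so the channel is non-singular.

Let $\psi(t)=(1+t)\ln(1+t)-t\ln t$.
This is the largest entropy of a non-negative integer variable with mean at most $t$.

\begin{theorem}\label{thm:z}
With $\mu=q/(q-1)^2$, this channel satisfies $H_n-F_n\le2\psi(\mu)+\mu\ln q$ for every $n$.
\end{theorem}

The bound is $O(q^{-1}\ln q)$.
At $q=64$ it is below $0.24$, whereas $1-\gamma>0.42$.
The scheme solves linear equations on prescribed coordinates, as in coding for defective memories \cite{KT}.
Zhao and Li \cite{ZL} use linear codes to simulate additive noise channels.

\begin{proof}
Let $Z$ consist of an $n\times\infty$ matrix $A$ and a vector $v$ of length $n$, with i.i.d.\ uniform entries in $\mathbb F_q$.
Write $A_l$ for the first $l$ columns of $A$.
For $c\in\mathbb F_q^l$, let $y(l,c)\in\{0,1\}^n$ indicate the zero coordinates of $A_lc+v$.

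Suppose that $X^n$ has $K$ ones.
Let $L$ be the least $l\ge0$ such that the corresponding $K$ rows of $A_l$ have rank $K$.
Let $C$ be the lexicographically first $c\in\mathbb F_q^L$ for which $A_Lc+v$ vanishes on those rows, and output $Y^n=y(L,C)$.
The other entries of $v$ were not used to choose $(L,C)$, so the scheme is exact.
At rank $K-i$, a new column fails to raise the rank with probability $q^{-i}$.
Thus $L\ge K$ and $\E[L-K]\le\sum_{i\ge1}(q^i-1)^{-1}\le\mu$.

Let $P_0$ be the law of $n$ i.i.d.\ Bernoulli$(1/q)$ bits, which is the law of $y(l,c)$ for each fixed $(l,c)$.
Define the $Z$-dependent weights
\[
Q(l,c)=q^{-l}\,P_{L,Y^n}(l,y(l,c))\big/P_0(y(l,c)).
\]
Their sum over $(l,c)$ has expectation one.
By Gibbs' and Jensen's inequalities, $\Ent[Y^n\mid Z]\le\Ent[L,C\mid Z]\le\E[-\ln Q(L,C)]$.
Since $P_{Y^n\mid X^n}(Y^n\mid X^n)=q^KP_0(Y^n)$, this gives
\[
H_n\le nI+\Ent[L\mid Y^n]+\E[L-K]\ln q\le nI+\Ent[K\mid Y^n]+\psi(\mu)+\mu\ln q .
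\]

Next, $S_n-K\ln q$ is a function of $Y^n$, and $h[\ln U]=1$.
So \eqref{eq:F} reads $F_n=nI+I[K;K\ln q+\ln U\mid Y^n]$.
The variable $K-\lceil K+\ln U/\ln q\rceil$ is a non-negative integer with mean $1/(q-1)\le\mu$.
Hence $F_n\ge nI+\Ent[K\mid Y^n]-\psi(\mu)$, and the theorem follows.
\end{proof}

\section{Discussion}
The bound of \cite{FSW} is the cost that a scheme would have if its information balls tiled the input space.
We showed that non-singularity forces a fixed amount of overlap.
For smooth channels, the balls cover asymptotically no more than a Poisson arrangement does, and this determines $H_n$ up to $o(1)$.

We have not determined the constant term for channels with finitely many inputs.
For the binary symmetric channel, Theorem~\ref{thm:main}(a) gives a lower bound on the gap that approaches $1-\gamma$ as $p\to1/2$.
At a general $p$ we have only the very small constant of Theorem~\ref{thm:strict}.
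Theorem~\ref{thm:z} shows that a general answer must allow gaps below $1-\gamma$.
We have also not estimated the rate of convergence in \eqref{eq:main}.

\appendices
\section{Entropy Computations}\label{app:entropy}
\begin{proof}[Proof of Lemma~\ref{lem:smoothing}]
Put $W_1=W+\ln U$.
Then $e_n(W)=I[W;W_1+S_n,Y^n]$.
By data processing, $0\le e_n(W)\le I[W;W_1]=h[W_1]-1$, which is finite because $W_1$ is integrable.

Now assume that the channel is non-lattice.
Let $\zeta_n(a)$ be the total variation distance between the laws of $(S_n+\ln U+a,Y^n)$ and $(S_n+\ln U,Y^n)$.
The function $\zeta_n$ is even and subadditive.
Shifting $\ln U$ by $a$ moves its law by $1-e^{-|a|}$, so $\zeta_n(a)\le|a|$.
Hence $\{a:\zeta_n(a)\to0\}$ is a closed subgroup of $\R$.
We show by a standard coupling that it contains the support of $D$. It is then all of $\R$.

By symmetry it suffices to treat $a>0$ in the support of $D$. Let $0<\varepsilon<a$.
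Form $\tilde X_i$ and $D_i$ independently in each coordinate, as in Section~\ref{sec:prelim}.
Let $L=\{i\le n:\bigl||D_i|-a\bigr|<\varepsilon\}$ and $l=|L|$, so that $l\to\infty$ almost surely.
Condition on $Y^n$, on the unordered pairs $\{\imath(X_i,Y_i),\imath(\tilde X_i,Y_i)\}$, and on $\imath(X_i,Y_i)$ for $i\notin L$.
Then $S_n=c+\sum_{i\in L}b_i|D_i|$, where $c$ is fixed and $b$ is uniform on $\{0,1\}^L$.

Obtain $b'$ from $b$ by changing a uniformly chosen zero, if there is one, into a one.
Let $S_n'$ be the resulting sum.
At a vector with $j<l$ ones, the law of $b'$ has density $j/(l-j+1)$ relative to that of $b$.
This density tends to one in probability, so the total variation distance between the two laws tends to zero.
Moreover, $|S_n'-S_n-a|<\varepsilon$ except with conditional probability $2^{-l}$.
The law of $(S_n'+\ln U,Y^n)$ is thus within $o(1)$ of that of $(S_n+\ln U,Y^n)$, and within $\varepsilon+o(1)$ of that of $(S_n+\ln U+a,Y^n)$.
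Since $\varepsilon$ is arbitrary, $\zeta_n(a)\to0$.

To pass to mutual information, let $Q$ be the law under which $W$, $W_1$ and $(X_i,Y_i)_{i\ge1}$ are independent with their original marginals.
The true law has a density $f=f(W,W_1)$ with respect to $Q$, and $\E_Q[f\ln f]=I[W;W_1]<\infty$.
Put $f_n=\E_Q[f\mid W,W_1+S_n,Y^n]$, so that $e_n(W)=\E_Q[f_n\ln f_n]$.
If $W'$ is an independent copy of $W$, convexity of total variation gives
\[
\E_Q|f_n-1|\le2\,\E\zeta_n(W-W')\to0 .
\]
By Jensen's inequality, $-1/e\le f_n\ln f_n\le\E_Q[f\ln f\mid W,W_1+S_n,Y^n]$.
So the variables $f_n\ln f_n$ are uniformly integrable, and $e_n(W)\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:clt}]
Let $\varphi_y$ be the characteristic function of $\imath(X,Y)-\E[\imath(X,Y)\mid Y]$ given $Y=y$. Then
\[
\E|\varphi_Y(t)|^2=\E e^{\mathrm itD}=1-Vt^2+o(t^2).
\]
This is at most $e^{-Vt^2/2}$ on some interval $|t|\le4\alpha$.
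Let $W$ have density proportional to $(\sin(\alpha x)/x)^4$.
It has finite variance, and its characteristic function vanishes outside that interval. Set
\[
M_n=\frac{S_n-\E[S_n\mid Y^n]+\ln U+W}{\sqrt{nV}},
\]
and let $p_n$ and $\chi_n$ be its density and characteristic function given $Y^n$.

By the ordinary central limit theorem, $M_n$ converges in law to $\mathcal N(0,1)$, so $\E\chi_n(t)\to e^{-t^2/2}$.
Independence of the coordinates gives $\E|\chi_n(t)|^2\to e^{-t^2}$, and $\E|\chi_n(t)|^2\le e^{-t^2/2}$ for all $t$ and $n$.
It follows that $\chi_n(t)\to e^{-t^2/2}$ in mean square and that $\E|\chi_n(t)|\le e^{-t^2/4}$.
Fourier inversion and dominated convergence yield $\E\|p_n-\phi\|_\infty\to0$.

For every $\varepsilon>0$,
\[
h[M_n\mid Y^n]=-\E\ln p_n(M_n)\ge-\E\ln(\phi(M_n)+\varepsilon)-\varepsilon^{-1}\E\|p_n-\phi\|_\infty .
\]
Letting $n\to\infty$ and then $\varepsilon\downarrow0$ gives $\liminf_nh[M_n\mid Y^n]\ge\frac12\ln(2\pi e)$.
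Conversely, $h[M_n\mid Y^n]\le\frac12\ln(2\pi e\Var M_n)$ and $\Var M_n\to1$.
Rescaling proves the lemma.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:prefix}]
The lower bound follows from $nR_n\ln2\ge H_n$.
For the upper bound we use Gallager's theorem \cite{Gallager}: a Huffman code for a finite distribution with largest mass $p$ has redundancy at most $p+0.0861$ bits.
For a countable distribution of finite entropy, merge a tail of very small mass into one symbol, and follow that symbol by a Shannon code for the tail.
This gives redundancy at most $p+0.087$ bits.

It remains to show that $\E\max_j\pi_j\to0$, uniformly over schemes.
At most $1/\varepsilon$ atoms have mass at least $\varepsilon$.
By Markov's inequality, $P_X^{\times n}\{x:\imath(x,y)>nI/2\}\le e^{-nI/2}$ for every $y$. Hence
\[
\E\max_j\pi_j\le\varepsilon+\Prob[\pi_J\ge\varepsilon]\le\varepsilon+\Prob[S_n\le nI/2]+\varepsilon^{-1}e^{-nI/2}.
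\]
A smooth channel has $I>0$, so the right-hand side tends to $\varepsilon$.
\end{proof}

\section{Proof of Proposition~\ref{prop:smooth}}\label{app:smooth}
This is a version of Le Cam's argument for families that are differentiable in quadratic mean; compare \cite[Chapter 7]{vdV}.
Fix $\delta\in(0,1]$ and write $s_\theta=\sqrt{q_\theta}$.
For $\theta\ne\theta'$, put $\Delta=2\ln(s_\theta/s_{\theta'})$ and $A=\{s_\theta>0,\ s_{\theta'}>0,\ |\Delta|\le\delta\}$.
We claim that
\begin{equation}\label{eq:pair}
Q_\theta(A^c)<\delta\int_A\Delta^2\,dQ_\theta
\end{equation}
for all distinct $\theta,\theta'$ in some ball $O$ around $\theta_0$.

Otherwise, take violating pairs that tend to $\theta_0$, and put $t=|\theta'-\theta|$.
Pass to a subsequence along which $(\theta'-\theta)/t$ converges.
By continuous differentiability, $f=(s_{\theta'}-s_\theta)/t$ converges in $L^2(\nu)$ to a directional derivative $f_0$ at $\theta_0$.
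By injectivity, $f_0\ne0$.
Since $s_\theta\ge0$ on both sides of $\theta_0$, the function $f_0$ vanishes almost everywhere on $\{s_{\theta_0}=0\}$.

On $A^c$ we have $s_\theta\le C|s_{\theta'}-s_\theta|$, where $C=(1-e^{-\delta/2})^{-1}$. Thus
\[
Q_\theta(A^c)\le C^2t^2\int_{A^c}f^2\,d\nu .
\]
In particular $Q_\theta(A^c)\to0$, and hence $Q_{\theta_0}(A^c)\to0$.
The finite measure $f_0^2\,d\nu$ is absolutely continuous with respect to $Q_{\theta_0}$.
So $\int_{A^c}f_0^2\,d\nu\to0$, and then $\int_{A^c}f^2\,d\nu\to0$.
The display now gives $Q_\theta(A^c)=o(t^2)$.

On $A$ we have $|s_{\theta'}-s_\theta|=s_\theta|e^{-\Delta/2}-1|\le s_\theta|\Delta|$.
Therefore $\int_A\Delta^2\,dQ_\theta\ge t^2(\|f_0\|_2^2+o(1))$.
So \eqref{eq:pair} eventually holds along the sequence, a contradiction.

Finally, define a perturbation as follows.
If $\theta(X)\in O$, draw $X'$ independently from $P_X$ conditioned on $\{\theta(\cdot)\in O\}$. Otherwise set $X'=X$.
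This pair is exchangeable.
For almost every value of $(X,X')$, the variable $\imath(X,Y)-\imath(X',Y)$ is the log-likelihood ratio of $Q_{\theta(X)}$ to $Q_{\theta(X')}$.
It vanishes if $\theta(X)=\theta(X')$, and it satisfies \eqref{eq:pair} otherwise.
The latter case has positive probability because $\theta_0$ is not isolated in the support.
Averaging shows that the channel is $\delta$-smooth. \hfill$\square$

\end{document}
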